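\documentclass[aps,11pt,prd,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\begin{document}

\title{Stress-energy tensor of the quantized massive scalar field in
Schwarzschild-Tangherlini spacetimes of arbitrary dimension. The back reaction.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large-mass stress-energy tensor of a quantized scalar field in the
$N$-dimensional Schwarzschild-Tangherlini spacetime is known for $4\le N\le7$.
We express the tensor and its back reaction, in every dimension and at every
order of the Schwinger-DeWitt expansion, through the heat coefficients of a
single two-dimensional metric. We prove that the leading horizon values of
$\langle\phi^2\rangle$ and of the minimally coupled $T^t_t$ have the sign
$(-1)^{\lfloor N/2\rfloor}$ for all $N\ge4$, and we find the large-$N$
asymptotics of the tensor on the horizon. The tensors for $N=8$ and $N=9$, which
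require the fifth Hadamard-DeWitt coefficient, are given explicitly. In these two
dimensions the conformally coupled field lowers the mass and raises the Hawking
temperature of a black hole of given radius. This is the opposite of its effect
for $4\le N\le7$.
\end{abstract}
\maketitle

\section{Introduction}

This paper extends to all dimensions $N\ge4$ the large-mass stress-energy tensor
of a quantized scalar field, of mass $m$ and curvature coupling $\xi$, in the
geometry~\cite{Tang}
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_d^2,\qquad f=1-u,\qquad
u=\Big(\frac{r_+}{r}\Big)^n ,
\end{equation}
where $d=N-2$ and $n=N-3$. If $\Omega$ is the area of the unit $d$-sphere, the
classical mass and temperature are $M=d\,\Omega\, r_+^n/16\pi$ and
$T_H=n/4\pi r_+$.

We work within the Schwinger-DeWitt expansion~\cite{DeWitt,FZ}. In terms of the
coincidence limits $a_k$ of the Hadamard-DeWitt coefficients, the renormalized
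effective Lagrangian is $\frac12\sum_{k>N/2}C_ka_k$, where
\begin{equation}
C_k=\frac{\Gamma(\beta)}{(4\pi)^{N/2}m^{2\beta}},\qquad \beta=k-\frac N2 .
\end{equation}
Accordingly,
\begin{equation}
\langle\phi^2\rangle\simeq\sum_{k>N/2}C_k\,a_{k-1},\qquad
T^a_b\simeq\sum_{k>N/2}C_k\,\tau^a_b ,
\end{equation}
where the label $k$ on $\tau^a_b$ is suppressed. The leading order is
$k=\lfloor N/2\rfloor+1$. Matyjasek and Sadurski~\cite{MS} calculated this term
and its back reaction for $4\le N\le7$. Every two further dimensions require a
new coefficient $a_k$, so a statement about all $N$ involves coefficients of
unbounded order.

We obtain three results.

(i) The tensor and the corrections to the mass and the temperature are given by
finite formulas for every $N$ and $k$: Eqs.~(\ref{alg})--(\ref{xi}),
(\ref{ak}), (\ref{ek}), (\ref{DM}) and (\ref{DT}). The far field has the closed
form (\ref{far}).

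(ii) For every $N\ge4$, the leading term of $\langle\phi^2\rangle$ on the horizon
has the sign $(-1)^{\lfloor N/2\rfloor}$. So does the leading term of $T^t_t$ for
$\xi=0$. Moreover, as $N\to\infty$ with $\beta$ and $\xi$ bounded,
\begin{equation}
\tau^t_t(r_+)=\tau^r_r(r_+)=-k\,\big(\tfrac12\big)_k
\Big(-\frac{n^2}{\pi^2r_+^2}\Big)^{k}\,\big[\,1-4\xi+O(1/N)\big],
\label{main}
\end{equation}
and the angular components obey the same formula with an extra factor of 2.

(iii) For $N=8$ and $9$ the leading tensor is given explicitly by (\ref{N8}) and
(\ref{N9}). In all the cases of Ref.~\cite{MS} the conformally coupled field
raises the mass and lowers the temperature. Both signs are reversed for $N=8$
and $9$.

The tensor is constructed in Sec.~II and its back reaction in Sec.~III.
Section~IV discusses the range of validity and what remains open. We use
$\hbar=c=G=1$ and the sign conventions of Ref.~\cite{MS}, and put $r_+=1$ unless
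it is displayed. The symbol $(x)_b=x(x+1)\cdots(x+b-1)$ is the rising factorial.

\section{The stress-energy tensor}

We begin by reducing the tensor to scalars. The variation of an eigenvalue of the
Euclidean operator $-\Box+\xi R$ about a Ricci-flat metric gives, mode by mode,
\begin{equation}
T_{ab}=\langle\partial_a\phi\,\partial_b\phi\rangle
-\tfrac14g_{ab}\Box\langle\phi^2\rangle
+\xi(g_{ab}\Box-\nabla_a\nabla_b)\langle\phi^2\rangle .
\label{T}
\end{equation}
This relation therefore holds for the heat kernel, and hence at each order
$k>N/2$. The same is true of
$\langle(\nabla\phi)^2+m^2\phi^2\rangle=\frac12\Box\langle\phi^2\rangle$.

Let $C_ke_k$ be the term of order $k$ in
$\langle|\nabla_S\phi|^2+m^2\phi^2\rangle$, where $\nabla_S$ is the gradient along
the sphere. The term of order $k$ in $m^2\langle\phi^2\rangle$ is $\beta C_ka_k$.
For $\xi=0$, the partial traces of (\ref{T}) are then
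\begin{equation}
\tau^t_t+\tau^r_r=-e_k,\qquad
\tau^\alpha_\alpha=\frac{e_k-\beta a_k}{d}-\frac14\Box a_{k-1},
\label{alg}
\end{equation}
where $\tau^\alpha_\alpha$ is any one angular component. The tensor is a local
curvature polynomial, so it is regular at $r=1$, and its conservation gives
\begin{equation}
r^df\,\tau^r_r=\int_1^r r^{d-1}\Big(d\,f\,\tau^\alpha_\alpha-\frac n2\,u\,e_k\Big)dr .
\label{cons}
\end{equation}
For general coupling,
\begin{equation}
\tau^a_b=\tau^a_b\big|_{\xi=0}+\xi\,(\delta^a_b\Box-\nabla^a\nabla_b)\,a_{k-1}.
\label{xi}
\end{equation}
Thus it is enough to find the functions $a_k$ and $e_k$. Since
$\tau^r_r=O(r^{-2k})$, they obey the sum rule
\begin{equation}
\int_1^\infty r^{d-1}\Big(d\,f\,\tau^\alpha_\alpha-\frac n2\,u\,e_k\Big)dr=0
\qquad(\xi=0),
\label{rule}
\end{equation}
which we keep as a check.

It is useful at this point to recall earlier work. The four-dimensional tensor is
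due to Frolov and Zel'nikov~\cite{FZ}, and its next-to-leading term to Matyjasek
and Tryniecki~\cite{MT09}. References~\cite{MS,MS2} treat $4\le N\le7$ by varying
$a_3$ and $a_4$. The field fluctuation in higher dimensions was studied in
Refs.~\cite{TL,TB,MT18}. The authors of Ref.~\cite{MT18} report that they also
calculated its leading term for $N=8$ and $9$, so we do not claim the
coefficients $a_4$ below as new. We know of no calculation of the large-mass
tensor for $N\ge8$. General expressions exist for $a_5$~\cite{Ven} and, through
the geodesic distance, for all $a_k$~\cite{Polt}, but they do not exhibit the
sign or the size of the result.

Several of our tools are standard. Spherical reduction, and the recovery of the
lowest heat coefficients from it, are discussed in Refs.~\cite{FSZ,CZ}. Absorbing
a potential into the metric is the Maupertuis-Jacobi device. Fixing heat
invariants by examples and by conformal variation goes back to Gilkey~\cite{Gilkey}
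and to Branson and \O rsted~\cite{BO}. That only the lowest frequencies
contribute on a horizon was exploited by Candelas~\cite{Candelas}.

Let us now expand the Euclidean field in spherical harmonics, with eigenvalues
$\lambda_\ell=\ell(\ell+n)$ and multiplicities $D_\ell$, and extract a factor
$r^{-d/2}$. Each mode is a two-dimensional field with the potential $w/r^2$, where
\begin{equation}
w=m^2r^2+\lambda_\ell+\Upsilon,\qquad \Upsilon=\tfrac14d(d-2)+\tfrac14d^2u .
\end{equation}
The kinetic term is conformally invariant in two dimensions. The Green function
$G_\ell$ of the mode is therefore that of $1-\Delta$, where $\Delta$ is the
Laplacian of
\begin{equation}
d\tilde s^2=\frac{w}{r^2}\Big(f\,dt_E^2+\frac{dr^2}{f}\Big).
\label{tilde}
\end{equation}
Up to a divergent term independent of $m$ and $\ell$,
\begin{equation}
4\pi G_\ell(x,x)\simeq-\ln w+\sum_{p\ge1}(p-1)!\,B_p ,
\label{G2}
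\end{equation}
where the $B_p$ are defined by $e^{s\Delta}(x,x)\simeq(4\pi s)^{-1}\sum_pB_ps^p$.
They are universal polynomials in the Gaussian curvature $K$ and its covariant
derivatives. The main theorem of Ref.~\cite{Polt} gives all of them:
$B_p=\sum_{j=0}^{3p}\binom{3p+1}{j+1}
\frac{(-1/4)^j}{j!\,(j+p)!}\,\Delta^{j+p}\varrho^{2j}\big|_{\varrho=0}$,
where $\varrho$ is the distance from $x$.

With $X=m^2r^2/w$, the metric (\ref{tilde}) has
\begin{gather}
\Delta=\frac1w\big[f(r\partial_r)^2-(1-d\,u)\,r\partial_r\big],\qquad
K=\frac{d(d+1)u-2}{2w}-\frac12\Delta\ln w,\nonumber\\
r\partial_ru=-nu,\qquad r\partial_r\ln w=2X-\frac{nd^2u}{4w},\qquad
r\partial_rX=X(2-r\partial_r\ln w).
\label{rules}
\end{gather}
In Eddington-Finkelstein coordinates the metric and its inverse are linear in
$f$. Hence $w^pB_p$ is a polynomial in the quantities $(r\partial_r)^if$ and
$w^{-1}(r\partial_r)^iw$. A constant rescaling of the advanced time shows that it
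is homogeneous of degree $p$ in the former. We may therefore write
\begin{equation}
\sum_{p\ge1}(p-1)!\,B_p=\sum_{q\ge1}\sum_{b\ge0}(q+b-1)!\,\gamma_{qb}(u)\,X^bw^{-q},
\label{gamma}
\end{equation}
where $\gamma_{qb}$ is a polynomial of degree at most $q$. For each $q$ only
finitely many $b$ occur, and only $B_1,\dots,B_q$ contribute. We put
$\gamma_{0b}=\delta_{b0}$ to represent the logarithm in (\ref{G2}).

It remains to evaluate
$\langle\phi^2\rangle=r^{-d}\Omega^{-1}\sum_\ell D_\ell G_\ell$. The coefficients
we seek are local, so we may make the geometry compact away from $x$. The metrics
$d\tilde s^2/(m^2+\lambda_\ell)$ then lie in a compact smooth family. Consequently
(\ref{G2}) is an expansion in $(m^2+\lambda_\ell)^{-1}$ that is uniform in $\ell$
and may be differentiated with respect to $m^2$. After enough differentiations
the sum over $\ell$ converges, with or without an extra factor $w$, and can be
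taken term by term. No term with $k>N/2$ is lost in this way.

Write $(c-1)!\,w^{-c}=\int_0^\infty s^{c-1}e^{-sw}ds$, and define polynomials
$h_i(u)$ of degree $i$ by
\begin{equation}
\frac1\Omega\sum_\ell D_\ell\,e^{-s(\lambda_\ell+\Upsilon)}
\simeq(4\pi s)^{-d/2}\sum_ih_i\,s^i .
\end{equation}
They are made explicit in (\ref{sigma}) below. The $s$ integral of the term
$(q,b,i)$ is proportional to $\Gamma(\beta+1+b)$ with $k=q+i$. This gives
\begin{equation}
a_k=r^{-2k}\sum_{q=0}^kh_{k-q}P_q,\qquad P_q=\sum_b\gamma_{qb}\,(\beta+1)_b .
\label{ak}
\end{equation}
Inserting $m^2+\lambda_\ell/r^2=(w-\Upsilon)/r^2$ in the mode sum gives, in the
same way,
\begin{equation}
e_k=r^{-2k}\sum_{q=0}^kh_{k-q}Q_q-\frac{\Upsilon}{r^2}\,a_{k-1},\qquad
Q_q=\sum_b\gamma_{qb}\,(q+b-1)(\beta)_b .
\label{ek}
\end{equation}
Together with (\ref{alg})--(\ref{xi}), these formulas determine the tensor for
all $N$ and $k$. They show that $a_k$, $e_k$ and $\tau^a_b$ are $r^{-2k}$ times
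polynomials in $u$ of degree at most $k$. The polynomials start at $u^2$, because
terms linear in the curvature vanish in a Ricci-flat space.

For $N\le9$ we need $B_p$ with $p\le5$, and these have a compact form. One has
$B_1=K/3$. For $p\ge2$ write $\int B_p=\int L_p$. Integration by parts leaves only
the monomials in
\begin{gather}
L_2=\frac{K^2}{15},\qquad L_3=\frac{K\Delta K}{70}+\frac{4K^3}{315},\qquad
L_4=\frac{(\Delta K)^2}{630}+\frac{K^2\Delta K}{210}+\frac{K^4}{315},\nonumber\\
41580\,L_5=x_1\,\Delta K\,\Delta^2K+x_2\,\Delta K\,\Delta(K^2)
+x_3\,K(\Delta K)^2+x_4\,K^3\Delta K+x_5\,K^5 .
\label{L}
\end{gather}
For example, cubic terms with four derivatives correspond to the two symmetric
quadratic polynomials in three squared momenta. Under $\delta g=2\omega g$ one has
$\delta K=-(\Delta+2K)\omega$, $\delta\Delta=-2\omega\Delta$ and
$\delta\int B_p=(2-2p)\int\omega B_p$. Thus $L_p$ determines $B_p$. If $E_p$ is
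the variational derivative of $\int L_p$ with respect to $K$ at fixed metric, then
\begin{align}
15B_2&=\Delta K+K^2,\qquad 4B_3=(\Delta+2K)E_3-\tfrac{8}{315}K^3,\nonumber\\
6B_4&=(\Delta+2K)E_4+\tfrac1{315}\big[(\Delta K)^2-2K^4\big],\label{B}\\
8B_5&=(\Delta+2K)E_5+\tfrac{1}{20790}\big\{\Delta K\,
[2x_1\Delta^2K+x_2\Delta(K^2)+x_3K\Delta K]-x_5K^5\big\}.\nonumber
\end{align}

Two examples fix the numbers in (\ref{L}). The unit sphere gives the coefficient
of $K^p$, and in particular $x_5=48$. The metric $W(dx^2+dy^2)$ with
$W=1+x^2+y^2$ has $K=-2W^{-3}$ and
$\Delta W^{-c}=4c^2W^{-c-2}-4c(c+1)W^{-c-3}$. Its Green function is that of a
harmonic oscillator, and Mehler's formula gives
\begin{equation}
(p-1)!\,B_p=\sum_{i=1}^p\frac{(-1)^i(2p+i-1)!}{i!\;W^{2p+i}}\;
[T^{2p+i}]\,(\operatorname{artanh}T-T)^i ,
\end{equation}
where $[T^c]$ extracts the coefficient of $T^c$. The terms $i=1,2$ fix the
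remaining numbers in $L_3$ and $L_4$. For $p=5$, the terms $i=1,\dots,4$ give
$x_1=5$ and
\begin{align*}
306x_2+137x_3&=7362,\\
22244x_2+10280x_3+121x_4&=550140,\\
31004x_2+14660x_3+301x_4&=782820 .
\end{align*}
The unique solution is
\begin{equation}
(x_1,\dots,x_5)=(5,\,16,\,18,\,76,\,48).
\end{equation}
It also satisfies the unused equation $i=5$.

We next find the coefficient of $u^2$, which controls the far field, for all $N$
and $k$. It comes from terms quadratic in the curvature. For two generic complex
plane gravitational waves, a gauge choice makes both polarization tensors
$\epsilon_1,\epsilon_2$ orthogonal to both momenta. Let $y$ be a unit Euclidean
direction orthogonal to the momenta. A bilinear scalar can contain only
$\operatorname{tr}\epsilon_1\epsilon_2$, and the $yy$ component of a bilinear
tensor can contain in addition only $(\epsilon_1\epsilon_2)_{yy}$. To this order,
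therefore,
\begin{equation}
a_k=A_k\Box^{k-2}R_{abcd}R^{abcd},\qquad
\langle(\partial_y\phi)^2\rangle_k
=C_k\big[\tfrac12a_k+A'_k\,\Box^{k-2}R_{yabc}R_y{}^{abc}\big].
\end{equation}
The constants do not depend on $N$, and the factor $\frac12$ is fixed by the case
in which $y$ is a flat factor.

To find $A_k$ and $A_k'$, take $ds_2^2+e^{2\chi}dy_1^2+e^{-2\chi}dy_2^2$, with
$\chi$ harmonic on the surface $ds_2^2$. Keep the terms bilinear in the
holomorphic and antiholomorphic parts of $\chi$. Ricci flatness requires the
surface to have curvature $\frac12\Box\chi^2$. Also
$R_{abcd}R^{abcd}=2\Box^2\chi^2$, and $R_{yabc}R_y{}^{abc}=\frac12\Box^2\chi^2$
for $y=y_1,y_2$. A mode with momenta $p_1,p_2$ sees the potential
$V=p_1^2e^{-2\chi}+p_2^2e^{2\chi}$. The standard form factors~\cite{BV} give the
relative correction of order $k$ to its heat kernel:
\begin{equation}
\varphi_k\,s^k\,\Box^k\chi^2\Big[k-2s(p_1^2+p_2^2)
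+\frac{2s^2(p_1^2-p_2^2)^2}{k+1}\Big],\qquad \varphi_k=\frac{k!}{(2k+1)!}.
\end{equation}
The three terms come from the curvature and from the first and second orders in
the potential. The Gaussian average of the bracket is $k(k-1)/(k+1)$, and it
equals $2A_k/\varphi_k$. With an extra factor $sV$ the average is
$(k-1)(k-2)/(k+1)$, and it equals $(2A_k+A'_k)/\varphi_k$.

For the black hole, $R_{abcd}R^{abcd}=nd^2(d+1)u^2/r^4$, and $R_{tabc}R^{tabc}$ is
the fraction $n/2d$ of it. By (\ref{T}),
\begin{gather}
[u^2]\,r^{2k}a_k=\frac{k\,F_k}{2(k+1)},\qquad
F_k=(k-1)\varphi_k\,nd^2(d+1)\,4^{k-2}(n+2)_{k-2}\big(\tfrac n2+2\big)_{k-2},
\nonumber\\
[u^2]\,r^{2k}\tau^t_t=F_k\Big[\frac{k}{4(k+1)}-\frac{n}{d(k+1)}
+\Big(\xi-\frac14\Big)\frac{(2k+1)(k-2)}{k}\Big].
\label{far}
\end{gather}
This reproduces the corresponding terms of all four tensors of Ref.~\cite{MS}.

Let us turn to the horizon. Put $r^n=\cosh^2(\rho/2)$ and $L=\ell+n/2$. For the
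Euclidean frequency $nj/2$, the radial operator in Schr\"odinger form is
\begin{equation}
n^2\Big[-\partial_\rho^2-\frac1{4\sinh^2\rho}
+\frac{j^2r^2}{4}\coth^2\frac\rho2\Big]+m^2r^2+L^2 .
\label{radial}
\end{equation}
At $\rho=0$ only $j=0$ contributes to $a_k$ and $e_k$. Only $j=\pm1$ contributes
to the squared gradient of $\phi$ in the $(t,r)$ plane, whose term of order $k$ we
call $C_kg_k$.

For $j=0,1$, the operator (\ref{radial}) is a radial operator in flat
$\mathbb R^{2+2j}$ with a smooth potential. Let $Y_\eta$, $0\le\eta\le1$, be a
Brownian bridge in that space, each component having covariance
$2\eta(1-\eta')$ for $\eta\le\eta'$. Set $z=-n^2s$ and
$\theta^2=-\rho^2=z|Y_\eta|^2$. By the Feynman-Kac formula, the heat kernel at the
origin is the free one times $e^{-s(m^2+L^2)}$ times the formal series
\begin{equation}
\Big\langle\exp\int_0^1\big[zU_j(\theta)+m^2s\,v(\theta)\big]d\eta\Big\rangle
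=\sum_{q\ge b\ge0}\kappa^{(j)}_{qb}\,z^q(m^2s)^b ,
\label{FK}
\end{equation}
where
\begin{equation}
v=1-\cos^{4/n}\frac\theta2,\qquad
U_j=\frac1{4\sin^2\theta}-\frac1{4\theta^2}
-j^2\Big[\frac{1-v}4\cot^2\frac\theta2-\frac1{\theta^2}\Big].
\end{equation}
Each $\kappa^{(j)}_{qb}$ is a finite sum of Wick contractions.

The sphere enters through the numbers $\sigma_i$ defined by
\begin{equation}
\frac1\Omega\sum_\ell D_\ell e^{-sL^2}\simeq(4\pi s)^{-d/2}\sum_i\sigma_iz^i,
\qquad \sum_ih_is^i=e^{s(n^2/4-\Upsilon)}\sum_i\sigma_iz^i .
\label{sigma}
\end{equation}
Here $D_\ell=(2/n!)\,L^n\prod_a(1-a^2/L^2)$, where $a$ runs over the positive
numbers among $\frac n2-1,\frac n2-2,\dots$. Let $S_i$ be the elementary symmetric
functions of the $a^2$. The Abel-Plana formula gives
\begin{equation}
\sigma_i=\frac{S_i\,\Gamma(d/2-i)}{n^{2i}\,\Gamma(d/2)},\qquad
0\le\sigma_i\le\frac1{4^i\,i!}\qquad(i<d/2).
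\label{sig1}
\end{equation}
The bound holds because there are at most $d/2-1$ numbers $a$, each below $n/2$.
For odd $N$ the remaining $\sigma_i$ vanish. For even $N$ they are
\begin{equation}
\sigma_{d/2+p}=\frac{4(-1)^{p+1}}{n^{d+2p}\,p!\,\Gamma(d/2)}
\int_0^\infty\frac{y^{2p+1}\prod_a(y^2+a^2)}{e^{2\pi y}+1}\,dy,\qquad
|\sigma_{d/2+p}|\le\frac{2(2p+1)!\,\sigma_{d/2-1}}{p!\,(\pi n)^{2p+2}},
\label{sig2}
\end{equation}
where we used $\prod_a(1+y^2/a^2)\le\cosh\pi y$.

Integrating over $s$ as in (\ref{ak}) and (\ref{ek}), we obtain at $r=1$
\begin{align}
a_k&=(-n^2)^k\sum_{q,b}\sigma_{k-q}\,\kappa^{(0)}_{qb}\,(\beta+1)_b,\qquad
g_k=(-n^2)^k\sum_{q,b}\sigma_{k-q}\,\kappa^{(1)}_{qb}\,(\beta)_b,\nonumber\\
e_k&=(-n^2)^k\sum_{q,b}\sigma_{k-q}\,\kappa^{(0)}_{qb}\,(q+b-1)(\beta)_b
-\frac{n^2}4a_{k-1}.
\label{hor}
\end{align}
On the horizon $\Box a_{k-1}=2(e_k+g_k)$, so that
\begin{equation}
\tau^t_t=\tau^r_r=-\frac{e_k}2+\xi(e_k+g_k),\qquad
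\tau^\alpha_\alpha=\frac{e_k-\beta a_k}d+\Big(2\xi-\frac12\Big)(e_k+g_k).
\label{horT}
\end{equation}

The sign law rests on the fact that $\kappa^{(0)}_{qb}\ge0$ for $N\ge9$. To prove
this, it suffices to show that $U_0$ and $v$ have nonnegative Taylor coefficients.
For $U_0$ this follows from $\csc^2\theta-\theta^{-2}=\sum c_i\theta^{2i}$ with
$c_i>0$. For $v$, put $x=\theta/2$ and $\nu=4/n\le2/3$, and write
$v=\sum v_ix^{2i}$ and $\sec^{2-\nu}x=\sum t_ix^{2i}$. All $t_i$ are positive. The
equation $v''=\nu^2(1-v)+\nu(1-\nu)\sec^{2-\nu}x$ gives $v_1=\nu/2$,
$v_2=\nu(2-3\nu)/24\ge0$ and
\begin{equation}
(2i+2)(2i+1)\,v_{i+1}=\nu(1-\nu)\,t_i-\nu^2v_i\qquad(i\ge1).
\label{vrec}
\end{equation}
The identity $(\sec^cx)''=c\sec^cx+c(c+1)\sec^cx\tan^2x$ with $c=2-\nu$ implies
$2i(2i-1)t_i\ge t_{i-1}$. If $i\ge2$ and $v_{i-1}\ge0$, then (\ref{vrec}) gives
first $v_i\le\nu(1-\nu)t_i$ and then $v_{i+1}\ge0$. This completes the induction.

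When $v$ is set to zero, (\ref{radial}) becomes a Jacobi operator in $\theta$, with
eigenvalues $(l+\frac{j+1}2)^2-\frac{j^2}4$. The series (\ref{FK}) is then the
expansion of
\begin{equation}
z\sum_{l\ge0}(2l+1)e^{-z(l+1/2)^2}\quad(j=0),\qquad
2z^2e^{z/4}\sum_{l\ge1}l^3e^{-zl^2}\quad(j=1).
\end{equation}
Call its coefficients $\bar\kappa^{(j)}_q$. In terms of Bernoulli polynomials,
$\bar\kappa^{(0)}_q=\kappa^{(0)}_{q0}=|{\rm B}_{2q}(\frac12)|/q!$, which is
$1,\frac1{12},\frac7{480},\frac{31}{8064},\dots$. The second series is $e^{z/4}$
times $1+\sum_{q\ge2}(q-1)|{\rm B}_{2q}(0)|z^q/q!$. Hence
\begin{equation}
\bar\kappa^{(j)}_q=2\,q^j\,\big(\tfrac12\big)_q\,\pi^{-2q}\,[1+O(1/q)].
\label{kbar}
\end{equation}

Now take the leading order $k=\lfloor N/2\rfloor+1$. We claim that
\begin{equation}
(-1)^{k-1}a_{k-1}(1)>0\quad\text{and}\quad(-1)^ke_k(1)>0\qquad\text{for all }N\ge4.
\label{sign}
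\end{equation}
For odd $N\ge9$, every term of the relevant sums in (\ref{hor}) is nonnegative,
and the terms with $\sigma_0$ and $b=0$ are positive. The factor $q+b-1$ is
negative only for $q=0$, where it multiplies $\sigma_k=0$.

For even $N\ge10$, the signs in (\ref{sig2}) show that the only negative terms are
those containing $\sigma_{d/2}$. Also $|\sigma_{d/2}|<\sigma_{d/2-1}/240$. This
number multiplies $\frac1{12}+\frac{v_1}{6}$ in the sum for $a_{k-1}$, and
$\frac7{480}+\frac{v_1}{36}+\frac{2v_2}{15}+\frac{7v_1^2}{60}$ in the sum for
$e_k$. Both factors are less than 1. The negative terms are therefore outweighed
by the positive terms $\frac7{480}\sigma_{d/2-1}$ and
$\frac{31}{4032}\sigma_{d/2-1}$, respectively.

For $N=4,5,6,7$, the results of Refs.~\cite{MS,MT18} give
$a_{k-1}(1)=\frac1{15},\frac25,-\frac{388}{63},-24$ and
$e_k(1)=-\frac4{45},-\frac{64}{45},\frac{8818}{105},514$. The case $N=8$ is given
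in (\ref{horval}) below. This proves (\ref{sign}) and, by (\ref{horT}), the sign
law stated in the Introduction.

To prove (\ref{main}) we must show that $v$ is a small perturbation, although the
order $k$ grows with $N$. Let $F$ be a product of at most $p$ factors
$|Y_{\eta'}|^2$, taken at arbitrary times. Then
\begin{equation}
\big\langle F\,|Y_\eta|^{2i}\big\rangle\le(p+j+1)_i\,[4\eta(1-\eta)]^i\,\langle F\rangle .
\label{ineq}
\end{equation}
Indeed, given $Y_\eta$, the path is a nonnegative function times $Y_\eta$, plus
two independent bridges with nonnegative covariances. By Wick's theorem the
conditional mean of $F$ is a polynomial in $|Y_\eta|^2$ of degree at most $p$,
with nonnegative coefficients. Each of its monomials satisfies (\ref{ineq}),
because $\langle|Y_\eta|^{2i}\rangle=(j+1)_i[4\eta(1-\eta)]^i$.

In what follows $c$ denotes constants independent of $n$, $q$ and $b$. Define
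\begin{equation}
\Big\|\sum_qy_qz^q\Big\|=\sup_q\frac{|y_q|\,\pi^{2q}\sqrt{q+1}}{(q+j)!}.
\end{equation}
The series $\bar\kappa^{(j)}$ have finite norm by (\ref{kbar}). At $v=0$ both
potentials have nonnegative coefficients, since there
$U_1=\frac14+\frac14\sum c_i(1-4^{-i})\theta^{2i}$. From
$dv/dx=\nu(1-v)\tan x$ and $v_i\ge0$, the coefficients of $dv/dx$ are bounded by
those of $\nu\tan x$. The coefficient of $\theta^{2i}$ in $v$ is therefore at most
$c\,\pi^{-2i}/[n(i+1)]$. The same bound holds, in absolute value, for
$v\cot^2(\theta/2)$, because $\theta^2\cot^2(\theta/2)$ is analytic for
$|\theta|<2\pi$.

Expand (\ref{FK}) in these two perturbations and replace their coefficients by
absolute values. We use (\ref{ineq}) together with
\[
\int_0^1[4\eta(1-\eta)]^id\eta\le\frac{c}{\sqrt{i+1}},\qquad
\sum_{i=0}^q\frac{1}{(i+1)^{3/2}\sqrt{q-i+1}}\le\frac c{\sqrt{q+1}} .
\]
These show that each insertion multiplies the norm by at most $c/n$. Summing the
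exponential series, we get
\begin{equation}
\|\kappa^{(j)}_{\cdot\,0}-\bar\kappa^{(j)}\|\le\frac cn,\qquad
b!\,\|\kappa^{(j)}_{\cdot\,b}\|\le c\Big(\frac cn\Big)^b .
\end{equation}
For bounded $\beta$ the ratio $(\beta+1)_b/b!$ grows only polynomially in $b$, and
$q+b-1\le2k$. So $v$ changes the sums (\ref{hor}) by a relative amount $O(1/N)$.
The $\sigma_i$ with $i\le k$ are uniformly bounded by (\ref{sig1}) and
(\ref{sig2}). Because of the factorial growth in (\ref{kbar}), the terms with
$q<k$ then also contribute a relative amount $O(1/N)$. Hence, at $r=1$,
\begin{equation}
a_k,\quad \frac{e_k}k,\quad \frac{g_k}k\;=\;
2\,\big(\tfrac12\big)_k\Big(-\frac{n^2}{\pi^2}\Big)^k[1+O(1/N)] .
\label{asym}
\end{equation}
Substitution in (\ref{horT}) proves (\ref{main}).

Finally, we evaluate the leading tensors for $N=8$ and $N=9$. Here $k=5$, and
$\beta=1$ and $\frac12$, respectively. Each of $a_5$ and $e_5$ has four unknown
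coefficients, those of $u^2,\dots,u^5$.

The two highest follow from (\ref{ak}) and (\ref{ek}). They need only the two
highest powers of $u$ in $P_q$ and $Q_q$, which are obtained from (\ref{rules})
and (\ref{B}) and listed in Table~\ref{tabPQ}, and
\[
h_i=\frac{(-d^2u/4)^i}{i!}+\frac{d(4-d)}{12}\,\frac{(-d^2u/4)^{i-1}}{(i-1)!}+\dots .
\]
The coefficients of $u^2$ follow from (\ref{far}) and the leading large-$r$ terms
of (\ref{alg}) and of the conservation equation. Those of $u^3$ are then fixed by
the horizon values (\ref{hor}):
\begin{equation}
(a_4,\,a_5,\,e_5)\big|_{r=1}=
\begin{cases}
\big(\frac{42908}{45},\,-\frac{4815962}{297},\,-\frac{15457282}{297}\big),&N=8,\\[4pt]
\big(\frac{81184}{25},\,-\frac{821888}{11},\,-\frac{65990272}{275}\big),&N=9.
\end{cases}
\label{horval}
\end{equation}

\begin{table}[h]
\begin{tabular}{llrrrrr}
\hline\hline
& & $q=1$ & $q=2$ & $q=3$ & $q=4$ & $q=5$\\
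\hline
$N=8$ & $[u^q]P_q$ & $2.3333$ & $36.5$ & $-368.0754$ & $9662.1634$ & $-276329.9252$\\
& $[u^{q-1}]P_q$ & $1$ & $-19$ & $404.5833$ & $-13448.1222$ & $485950.4057$\\
& $[u^q]Q_q$ & $-2.6667$ & $36.5$ & $-534.7794$ & $20780.5530$ & $-740217.8981$\\
& $[u^{q-1}]Q_q$ & $1$ & $-19$ & $597.0444$ & $-28435.9190$ & $1281554.1457$\\
\hline
$N=9$ & $[u^q]P_q$ & $5.5833$ & $63.7646$ & $-679.0879$ & $28116.2498$ & $-1145048.6706$\\
& $[u^{q-1}]P_q$ & $0.4167$ & $-25.2292$ & $742.4225$ & $-37900.9192$ & $1959289.8563$\\
& $[u^q]Q_q$ & $-1.3333$ & $63.2979$ & $-836.5936$ & $58733.3274$ & $-3022532.1147$\\
& $[u^{q-1}]Q_q$ & $0.3333$ & $-20.0458$ & $1006.1638$ & $-77485.1175$ & $5078533.1724$\\
\hline\hline
\end{tabular}
\caption{Intermediate sums for $k=5$. The entries are rational numbers, rounded
here for display. In addition, $P_0=1$ and $Q_0=-1$.}
\label{tabPQ}
\end{table}

For $N=8$ one has $C_5=1/(256\pi^4m^2)$ and, at $\xi=0$,
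\begin{align}
r^8a_4&=\tfrac1{45}\big(99792u^2-416612u^3+359728u^4\big),\nonumber\\
r^{10}a_5&=32760u^2-277998u^3+\tfrac{363235775}{594}u^4-\tfrac{75732109}{198}u^5,\nonumber\\
r^{10}\tau^t_t&=-\tfrac{621348}{5}u^2+\tfrac{4928966}{5}u^3
-\tfrac{4854639013}{2376}u^4+\tfrac{14347440337}{11880}u^5,\nonumber\\
r^{10}\tau^r_r&=52836u^2-\tfrac{2838220}{9}u^3+\tfrac{101676043}{216}u^4
-\tfrac{432855601}{2376}u^5 .
\label{N8}
\end{align}
For $N=9$ one has $C_5=1/(512\pi^4m)$ and, at $\xi=0$,
\begin{align}
r^8a_4&=\tfrac1{75}\big(483840u^2-2119360u^3+1879072u^4\big),\nonumber\\
r^{10}a_5&=\tfrac{128}{825}\big(735000u^2-6756950u^3+15575866u^4-10035491u^5\big),\nonumber\\
r^{10}\tau^t_t&=\tfrac{64}{275}\big(-1863400u^2+15943720u^3-34523322u^4+20958551u^5\big),\nonumber\\
r^{10}\tau^r_r&=\tfrac{64}{825}\big(2563800u^2-16207847u^3+24827467u^4-9636773u^5\big).
\label{N9}
\end{align}
The angular components follow from (\ref{alg}), and the dependence on $\xi$ from
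(\ref{xi}).

There are two independent checks in each dimension. First, the three coefficients
of $a_4$ follow from (\ref{ak}) and (\ref{far}) alone, and their sum agrees with
(\ref{horval}). Second, the sum rule (\ref{rule}) was not used in finding $a_5$
and $e_5$. It links the two-dimensional, far-field and horizon calculations, and
it is satisfied. Equivalently, $\tau^t_t=\tau^r_r$ at $u=1$ in both (\ref{N8}) and
(\ref{N9}).

\section{The back reaction}

As in Refs.~\cite{York,MS}, we write the corrected metric as
\begin{equation}
ds^2=-e^{2\psi}\Big(1-\frac{2\mu}{r^n}\Big)dt^2
+\Big(1-\frac{2\mu}{r^n}\Big)^{-1}dr^2+r^2d\Omega_d^2,\qquad\psi(\infty)=0,
\end{equation}
and compare it with the classical black hole of the same horizon radius $r_H$. We
put $r_H=1$ in the intermediate steps. To first order the field equations are
\begin{equation}
\mu'=-\frac{8\pi}d\,r^d\,T^t_t,\qquad
\psi'=\frac{8\pi r}{d}\,\frac{T^r_r-T^t_t}{f}.
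\end{equation}
The Komar mass at infinity is $d\,\Omega\,\mu(\infty)/8\pi$, and the temperature
is $e^{\psi(1)}[n-2\mu'(1)]/4\pi$. Their corrections are therefore
\begin{equation}
\Delta M=-\Omega\int_1^\infty r^d\,T^t_t\,dr,\qquad
\Delta T=\frac4d\Big[T^t_t(1)-\frac n2\int_1^\infty\frac rf\,(T^r_r-T^t_t)\,dr\Big].
\label{corr}
\end{equation}
The conservation equation can be written as
\[
(r^{d+1}T^r_r)'=r^d\,(T^a_a-T^t_t)-\frac{nr}{2f}\,(T^r_r-T^t_t).
\]
Integrating it and using $T^r_r(1)=T^t_t(1)$ turns the bracket in (\ref{corr})
into $\int_1^\infty r^d(T^t_t-T^a_a)\,dr$.

By (\ref{alg}) and (\ref{xi}), the trace $\tau^a_a$ is $-\beta a_k$ plus a multiple
of $\Box a_{k-1}$, and the latter integrates to zero. The term proportional to
$\xi$ in $\tau^t_t$ is $\Box a_{k-1}-\frac12f'a_{k-1}'$, and $r^df'=n$. Define
\begin{equation}
I_k=-\int_1^\infty r^d\,\tau^t_t\big|_{\xi=0}\,dr,\qquad J_k=\int_1^\infty r^da_k\,dr .
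\end{equation}
Both are finite sums, in which $r^{-2k}u^i$ is replaced by $1/(2k+ni-d-1)$. For
every $N$, the contributions of order $k$ are
\begin{align}
\Delta M&=\Omega\,C_k\,r_H^{d+1-2k}\Big[I_k-\frac n2\,\xi\,a_{k-1}(1)\Big],\label{DM}\\
\Delta T&=-\frac{4C_k}{d}\,r_H^{1-2k}\Big[I_k-\beta J_k-\frac n2\,\xi\,a_{k-1}(1)\Big].
\label{DT}
\end{align}
At fixed mass, rather than fixed radius, the temperature changes by
$4\beta C_kJ_kr_H^{1-2k}/d$, whatever the coupling. This agrees with the known
rule that first-order thermodynamic corrections are given by the perturbing action
evaluated on the uncorrected solution~\cite{RS}.

At the leading order, (\ref{sign}) shows that $a_{k-1}(1)$ never vanishes. So in
every dimension $\Delta M$ and $\Delta T$ each vanish at exactly one coupling,
\begin{equation}
\xi_M=\frac{2I_k}{n\,a_{k-1}(1)},\qquad \xi_T=\frac{2(I_k-\beta J_k)}{n\,a_{k-1}(1)},
\end{equation}
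and
\begin{equation}
\operatorname{sgn}\Delta M=(-1)^{\lfloor N/2\rfloor}\operatorname{sgn}(\xi_M-\xi),\qquad
\operatorname{sgn}\Delta T=-(-1)^{\lfloor N/2\rfloor}\operatorname{sgn}(\xi_T-\xi).
\end{equation}
It was observed in Ref.~\cite{MS}, for two couplings and four dimensions, that the
mass and the temperature move in opposite directions. We conclude that, for every
$N$, this happens exactly when $\xi$ lies outside the closed interval with
endpoints $\xi_M$ and $\xi_T$.

From (\ref{N8}) we obtain $J_5=96673/34776$ and
\begin{align}
\Delta M^{(8)}&=\frac1{240\pi m^2r_H^3}\Big(\frac{7659707}{15456}-\frac{21454}{9}\,\xi\Big),
\nonumber\\
\Delta T^{(8)}&=\frac1{384\pi^4m^2r_H^9}\Big(\frac{21454}{9}\,\xi-\frac{68550671}{139104}\Big).
\end{align}
From (\ref{N9}) we obtain $J_5=63884/3575$ and
\begin{align}
\Delta M^{(9)}&=\frac1{1536\,m\,r_H^2}\Big(\frac{7304426}{3575}-\frac{243552}{25}\,\xi\Big),
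\nonumber\\
\Delta T^{(9)}&=\frac1{896\pi^4m\,r_H^9}\Big(\frac{243552}{25}\,\xi-\frac{7272484}{3575}\Big).
\end{align}
Table~\ref{tabxi} compares these results with the lower dimensions. For $N=8$ and
$9$ the conformal value $\xi_c=(N-2)/(4N-4)$ exceeds both $\xi_M$ and $\xi_T$. The
conformally coupled field therefore makes the black hole lighter and hotter, and
eight is the lowest dimension in which it does so.

\begin{table}[h]
\begin{tabular}{l*{6}{c}}
\hline\hline
& $N=4$ & $N=5$ & $N=6$ & $N=7$ & $N=8$ & $N=9$\\
\hline
$\xi_M$ & 0.2242 & 0.2599 & 0.1522 & 0.1428 & 0.2079 & 0.2097\\
$\xi_T$ & 0.2202 & 0.2579 & 0.1696 & 0.1522 & 0.2067 & 0.2088\\
$\xi_c$ & 0.1667 & 0.1875 & 0.2000 & 0.2083 & 0.2143 & 0.2188\\
$(\Delta M,\Delta T)$ at $\xi=0$ & $(+,-)$ & $(+,-)$ & $(-,+)$ & $(-,+)$ & $(+,-)$ & $(+,-)$\\
$(\Delta M,\Delta T)$ at $\xi=\xi_c$ & $(+,-)$ & $(+,-)$ & $(+,-)$ & $(+,-)$ & $(-,+)$ & $(-,+)$\\
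\hline\hline
\end{tabular}
\caption{Critical couplings and signs of the leading corrections at fixed $r_H$.
The columns $N\le7$ are calculated from the results of Ref.~\cite{MS}.}
\label{tabxi}
\end{table}

\section{Final remarks}

We have reduced the Schwinger-DeWitt tensor of the Schwarzschild-Tangherlini black
hole, and its back reaction, to a two-dimensional problem in which $N$ is a
parameter. On the horizon the problem has a positivity property that controls all
dimensions at once.

Equation (\ref{main}) also limits the use of the approximation. The usual
criterion compares the Compton length with the curvature radius, which is of order
$r_+/N$ at the horizon. It would require $mr_+\gg N$. However, for fixed
$\xi\ne\frac14$, the ratio of the second term of $T^t_t(r_+)$ to the first is
\begin{equation}
-\frac{\beta\,N^3}{2\pi^2m^2r_+^2}\,[1+O(1/N)],
\end{equation}
with $\beta=1$ for even $N$ and $\beta=\frac12$ for odd $N$. At large $N$ the first
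term therefore dominates the second only if $mr_+\gg N^{3/2}$.

The factors in (\ref{main}) suggest an interpretation, which was not used in the
proof. The operator with $v=0$ is that of the two-dimensional black hole which
describes the near-horizon region at large $N$~\cite{EGT}. The length $\pi r_+/n$
is the proper time from its bifurcation point to its singularity, and $1-4\xi$ is
the factor familiar from a field near a mirror. A link between factorial growth
and the black hole singularity also appears in holographic thermal
correlators~\cite{GJ}.

Some questions remain open. All our statements concern the coefficients of the
large-mass expansion, which omits the exponentially small thermal part of the
tensor. Since $\xi_c\to\frac14$, Eq.~(\ref{main}) does not fix the sign of the
conformally coupled tensor at large $N$. Finally, $\xi_M$ and $\xi_T$ are given by
finite sums in every dimension, but we have evaluated them only for $N\le9$. The
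signs of $\Delta M$ and $\Delta T$ at minimal and conformal coupling for $N\ge10$
are not determined here.

\end{document}
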